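# Anchored Descent and the Minimax Regret of Decentralized Online Optimization with Nonseparable Global Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online convex optimization by $n$ networked agents. Each agent sets one coordinate of the decision in $[-D,D]$ and observes one partial derivative of a nonseparable loss per round. Lee, Nedić and Raginsky proved $O(\sqrt T)$ regret for $L$-Lipschitz losses with $G$-Lipschitz gradients, with a large network-dependent factor in front of $\sqrt T$. We determine the minimax regret, up to absolute constants, on every connected undirected graph and for all $T,L,D$ and $G\in(0,\infty]$. On a graph of diameter $\Delta$ and for $T\ge n\Delta$, it is
$$LD\sqrt{nT}+\min\{GD^2n\Delta,\ LD\sqrt{n\Delta T}\}.$$
Thus smoothness is not needed for $O(\sqrt T)$ regret, and with smoothness the network costs only an additive constant. For shorter horizons, the answer is an explicit sum over the agents' median distances. We also find the minimax regret over $B$-strongly connected time-varying digraphs, replacing a factor exponential in $nB$ by the optimal polynomial dependence.

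## I. Introduction

An online optimization problem can be spread over a network in two ways. In the first, the loss is a sum of private losses and every agent keeps a copy of the whole decision. For that model, regret bounds that are nearly tight in the network size and the spectral gap are known [2]. In the second, which we study, the loss has no such decomposition. Each agent owns one coordinate, and the team is charged for the vector that its members jointly produce. This notion of regret goes back to Raginsky, Kiarashi and Willett [3].

Lee, Nedić and Raginsky [1] gave two dual-averaging algorithms for the second model, both analyzed under Lipschitz continuity of the gradients. On a static graph with spectral gap $\gamma$, their bound [1, Theorem 3] is of order at least
$$n^{5/2}\gamma^{-1}L\,(L+\sqrt n\,GD)\sqrt T .$$
On general $B$-strongly connected digraphs, the constants supplied for [1, Theorem 5] put a factor $n^{2nB}$ in front of $\sqrt T$. Stochastic variants appear in [4]. Recently, Pan et al. [5] added nonseparable constraints and stated a regret bound of order $\sqrt{nT}/\gamma$, with the other problem constants suppressed. In the bounds of [1] and [5] the topology multiplies the leading term. We know of no earlier network-dependent lower bound for this model.

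We propose **OAD-S** (Online Anchored Descent for Static graphs) and **OAD-F** (Online Anchored Descent with Flooding). Like the algorithms of [1], they send $O(n)$ numbers per link per round. Our results are as follows.

1. On a graph of diameter $\Delta$, OAD-S has regret at most $LD\sqrt{nT}+\frac12GD^2n(\Delta+1)$. The first term is exactly the usual bound for centralized gradient descent [6]. With a different tuning and no smoothness, the regret is at most $LD\sqrt{n(\Delta+1)T}$.
2. On every connected undirected graph, OAD-S is optimal up to an absolute constant, for all values of the parameters. The minimax regret is $LD\sqrt{nT}+\Gamma$ up to such a constant, with $\Gamma$ defined in (2). This is our main result, Theorem 5.
3. Over $B$-strongly connected digraph sequences, OAD-F is optimal. The rate is the one in the abstract with $\min\{nB,T\}$ in place of $\Delta$.

Several ingredients come from earlier work. Our tuning for nonsmooth losses is the interleaving method of Weinberger and Ordentlich [7]. That smoothness makes stale gradients a second-order effect is known in stochastic optimization [8], [9], where an additive delay term is possible [10]. Here the losses are adversarial, and we use the fact that an agent learns its own partial derivative without delay. In a different model, van der Hoeven, Hadiji and van Erven [11] observed that waiting for distant agents can be suboptimal. Our lower bounds use the standard device of holding a signal fixed while it crosses the network [7], [2]. We combine it with losses that penalize disagreement without changing any signal.

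Section II states the problem. Section III gives a generic algorithm and a basic bound, which Sections IV and V specialize to the two network models. Section VI proves the lower bounds, and Section VII concludes.

**Notation:** $[n]=\{1,\dots,n\}$, $\|\cdot\|$ is the Euclidean norm, $\partial_i$ is the $i$th partial derivative, and $\Pi_X$ is the projection onto $X$. The symbols $\gtrsim$ and $\asymp$ hide absolute constants only. We set $\operatorname{sgn}0=1$ and $\infty\cdot0=0$.

## II. Problem formulation

There are $n\ge2$ agents, each acting in $X=[-D,D]$. The class $\mathcal F$ consists of the convex, continuously differentiable functions on $X^n$ with
$$\|\nabla f(\mathbf x)\|\le L,\qquad \|\nabla f(\mathbf x)-\nabla f(\mathbf y)\|\le G\|\mathbf x-\mathbf y\|.$$
The value $G=\infty$ removes the second condition. We use the two network models of [1].

- **(G1)** A connected undirected graph, with distance $d(i,j)$ and diameter $\Delta$.
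- **(G2)** A sequence of digraphs, one per round, whose union over rounds $(m-1)B+1,\dots,mB$ is strongly connected for every $m\ge1$.

Round $t$ has three steps.

1. Each agent $i$ chooses an action $x_i(t)\in X$ and a query point $\mathbf q^i(t)\in X^n$.
2. Each agent sends messages to its current out-neighbors.
3. The environment selects $f_t\in\mathcal F$, and agent $i$ receives the signal $g_i(t)=\partial_if_t(\mathbf q^i(t))$.

This is the feedback used by both algorithms of [1], where $\mathbf q^i(t)$ is agent $i$'s estimate of the decision. Those algorithms happen to have $q^i_i(t)=x_i(t)$, which the protocol does not require. As in [1], the environment is adaptive: $f_t$ may depend on everything generated so far, including the current actions and queries.

With $\mathbf x(t)=(x_1(t),\dots,x_n(t))$, the regret is
$$R(T)=\sum_{t=1}^Tf_t(\mathbf x(t))-\min_{\mathbf u\in X^n}\sum_{t=1}^Tf_t(\mathbf u).$$
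For a graph in (G1), let $R^*(T)$ be the infimum over policies of the supremum over environments of $\mathbb E R(T)$. Policies may know the graph and all parameters, share random bits, and send messages of any size. For (G2), define $R^*_B(T)$ in the same way, with the supremum also taken over graph sequences.

In (G1), the *remoteness* $\rho_i\ge1$ of agent $i$ is the least radius of a ball around $i$ that contains more than $n/2$ agents. Any two such balls intersect, and a smaller ball contains at most $n/2$ agents. Hence
$$d(i,j)\le\rho_i+\rho_j,\qquad |\{a:d(a,i)\ge\rho_i\}|\ge n/2. \tag{1}$$
Label the agents so that $\rho_1\ge\dots\ge\rho_n$. Then $\rho_1\le\Delta\le2\rho_1$. Put
$$p_k=\frac{n\min\{\rho_k,T\}}{T},\qquad \ell_k=\min\{L,\ GD\sqrt{p_k}\}.$$
Both sequences are nonincreasing, and $p_k\le n$. If $T<n\rho_1$, then $p_1\ge1$, and we set $K=\max\{k:p_k\ge k\}$. Finally, define
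$$\Gamma=\begin{cases}\min\{GD^2n\rho_1,\ LD\sqrt{n\rho_1T}\},&T\ge n\rho_1,\\[4pt] DT\displaystyle\sum_{k=1}^K\frac{\ell_k}{\sqrt k},&T<n\rho_1.\end{cases} \tag{2}$$

## III. The basic algorithm and regret bound

Partition the agents into an *idle* set $I$ and *shells* $S_0,\dots,S_J$, and write $k_j=|S_j|$. Idle agents play $0$ and only relay messages. Every other agent keeps an iterate $z_i(t)\in X$, with $z_i(t)=0$ for $t\le1$.

Each shell has an *anchor* $\mathbf y^j(t)\in X^n$. Its coordinate $y_i^j(t)$ is computed from past iterates of agent $i$, and is $0$ for $i\in I$. Fix weights $\mu_j,\lambda_j\ge0$, and put $\Lambda=\sum_j\lambda_j$ and $\nu_j=\mu_j+\Lambda>0$. An agent $i\in S_j$ uses
$$\mathbf q^i(t)=\mathbf y^j(t),\qquad x_i(t)=\frac{\mu_jz_i(t)+\sum_{l=0}^J\lambda_ly_i^l(t)}{\nu_j},\qquad z_i(t+1)=\Pi_X\Big(x_i(t)-\frac{g_i(t)}{\nu_j}\Big). \tag{3}$$
The scheme can be run if all agents in $S_j$ know $\mathbf y^j(t)$ at the start of round $t$. Agents in the same shell then observe coordinates of one gradient, so $\sum_{i\in S_j}g_i(t)^2\le L^2$.

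We say that $y_i^j$ has *lag* $\tau$ if, for all $u\in X$,
$$\sum_{t=1}^T(y_i^j(t)-u)^2\le\tau D^2+\sum_{t=1}^T(z_i(t+1)-u)^2. \tag{4}$$
The delayed copy $z_i(t-\delta)$ has lag $\delta+1$, because its first $\delta+1$ values are zero and the remaining ones occur on the right of (4). The zero sequence has lag $T$.

**Theorem 1.** *Suppose that $y_i^j$ has lag $\tau_i^j$. Then (3) satisfies*
$$R(T)\le\sum_{j:\,k_j>0}\Big(\frac{D^2k_j\mu_j}{2}+\frac{L^2T}{2\nu_j}\Big)+\frac{D^2}{2}\sum_{j=0}^J\lambda_j\sum_{i\notin I}\tau_i^j+LDT\sqrt{|I|}+\sum_{t=1}^Te(t),$$
*where, with all vectors taken at time $t$,*
$$e(t)=\frac G2\|\mathbf x-\mathbf y^0\|^2+2GD\sum_{j\ge1}\sqrt{k_j}\,\|\mathbf y^j-\mathbf y^0\|-\sum_{j\ge0}\frac{\lambda_j}{2}\|\mathbf x-\mathbf y^j\|^2 .$$

*Proof.* Fix $\mathbf u\in X^n$. Smoothness and convexity at $\mathbf y^0$ give
$$f_t(\mathbf x)-f_t(\mathbf u)\le\langle\nabla f_t(\mathbf y^0),\mathbf x-\mathbf u\rangle+\tfrac G2\|\mathbf x-\mathbf y^0\|^2 .$$
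The idle coordinates contribute at most $LD\sqrt{|I|}$ to the inner product. On $S_j$ with $j\ge1$, replacing $\partial_if_t(\mathbf y^0)$ by $g_i=\partial_if_t(\mathbf y^j)$ costs at most $G\|\mathbf y^j-\mathbf y^0\|\cdot2D\sqrt{k_j}$, by Cauchy–Schwarz. It remains to bound $\sum_t\sum_{i\notin I}g_i(t)(x_i(t)-u_i)$.

Let $i\in S_j$. Since projection is nonexpansive,
$$2g_i(x_i-u_i)\le\nu_j(x_i-u_i)^2-\nu_j(z_i(t+1)-u_i)^2+g_i^2/\nu_j .$$
Since $x_i$ is a weighted mean, the variance identity gives
$$\nu_j(x_i-u_i)^2\le\mu_j(z_i(t)-u_i)^2+\sum_l\lambda_l\big[(y_i^l-u_i)^2-(y_i^l-x_i)^2\big].$$
Substitute and sum over $t$. The terms with weight $\mu_j$ telescope, and (4) handles those with weight $\lambda_l$. We obtain
$$2\sum_tg_i(x_i-u_i)\le D^2\Big(\mu_j+\sum_l\lambda_l\tau_i^l\Big)+\sum_t\frac{g_i^2}{\nu_j}-\sum_t\sum_l\lambda_l(y_i^l-x_i)^2 .$$
Summing over $i\notin I$ completes the proof. $\square$

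The negative terms in $e(t)$ come from pulling the action toward the anchors. They will pay for the staleness of the queries.

**Corollary 1.** *Let $J=0$, and let every coordinate of the anchor have lag $\tau$.*

*(i) If $\mu_0=L\sqrt T/(D\sqrt n)$ and $G\le\lambda_0<\infty$, then*
$$R(T)\le LD\sqrt{nT}+\tfrac12\lambda_0D^2n\tau+LDT\sqrt{|I|}.$$
*(ii) If $\mu_0=0$ and $\lambda_0=L\sqrt T/(D\sqrt{n\tau})$, then for every $G\le\infty$,*
$$R(T)\le LD\sqrt{n\tau T}+LDT\sqrt{|I|}.$$

*Proof.* In (i) we have $e(t)\le0$. In (ii) we have $\mathbf x=\mathbf y^0$, so $e(t)=0$. Substitute the weights into Theorem 1. $\square$

**Remark.** In (ii) the agents query the point that they play, so $q_i^i(t)=x_i(t)$ as in [1]. This bound also holds for nondifferentiable losses, provided that the signals come from a fixed selection of subgradients of $f_t$.

## IV. OAD-S and its regret bound

### A. Communication

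We work in (G1). In round $t$, agent $b$ sends its neighbors the numbers $z_i(t-d(i,b))$, $i\notin I$. By induction along shortest paths, $b$ knows $z_i(s)$ for all $s\le t-d(i,b)$ at the start of round $t$. All anchors of OAD-S consist of delayed iterates, so no other messages are needed.

### B. Regret with a single anchor

Take $I=\emptyset$, $J=0$ and $y_i^0(t)=z_i(t-\Delta)$. Corollary 1, with $\lambda_0=G$ in (i), gives the following.

**Theorem 2.** *For every $T$, the better of the two tunings achieves*
$$R(T)\le\min\Big\{LD\sqrt{nT}+\tfrac12GD^2n(\Delta+1),\ \ LD\sqrt{n(\Delta+1)T}\Big\}.$$

OAD-S uses this configuration when $T\ge n\rho_1$.

### C. Full regret analysis

When $T<n\rho_1$, it may not pay to wait for the most remote agents. OAD-S then uses
$$I=\{k\le K:GD\sqrt{p_k}>L\},\qquad S_0=\{k:k>K\},$$
$$S_j=\{k\le K:\ k\notin I,\ 2^{j-1}K\le p_k<2^jK\},\quad j\ge1.$$
These sets partition $[n]$, since $p_k\ge K$ for $k\le K$. Let $J$ be the last index $j\ge1$ with $S_j\ne\emptyset$, or $0$ if there is none.

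Put $P_0=2K$ and $P_j=2^jK$ for $j\ge1$, and let $j(i)$ be the shell of $i$. Since $p_k<K+1$ for $k>K$, we have $p_i<P_{j(i)}$ for all $i\notin I$. The anchors are
$$y_i^j(t)=z_i(t-\delta_i^j),\qquad \delta_i^j=\big\lfloor 2T\max\{P_j,P_{j(i)}\}/n\big\rfloor .$$

**Lemma 1.** *Every $b\in S_j$ knows $\mathbf y^j(t)$ at the start of round $t\le T$. Moreover, $y_i^j$ has lag $3T\max\{P_j,P_{j(i)}\}/n$.*

*Proof.* By (1),
$$\min\{d(i,b),T\}\le T(p_i+p_b)/n\le2T\max\{P_j,P_{j(i)}\}/n .$$
The left side is an integer, so it is at most $\delta_i^j$. Hence either $\delta_i^j\ge d(i,b)$, or $\delta_i^j\ge T$ and $y_i^j(t)=0$. This proves the first claim.

For the second, $2TP_{j(i)}/n\ge2\min\{\rho_i,T\}\ge2$, and $\lfloor s\rfloor+1\le3s/2$ for $s\ge2$. $\square$

**Lemma 2.** *Suppose that $J\ge1$, and let $\Sigma=\sum_{j\ge1}\sqrt{k_jP_j}$. Then*
$$LDT\sqrt{|I|}\le\Gamma,\qquad GD^2TK\le\Gamma,\qquad GD^2T\Sigma\le5\Gamma .$$

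*Proof.* We use $\sum_{k\le m}k^{-1/2}\ge\sqrt m$. The set $I$ is an initial segment of $[K]$ on which $\ell_k=L$, which gives the first inequality. Since $J\ge1$, we have $K\notin I$. Thus $\ell_k\ge\ell_K\ge GD\sqrt K$ for $k\le K$, which gives the second.

For a nonempty shell with $j\ge1$, let $N_j$ be its largest element. Then $\sqrt{k_j}\le\sum_{k\le N_j}k^{-1/2}$, so
$$GD\,\Sigma\le\sum_{k\le K}k^{-1/2}\sum_{j:\,N_j\ge k}GD\sqrt{P_j}.$$
Each term of the inner sum is at most $\sqrt2\,\ell_{N_j}\le\sqrt2\,\ell_k$. These terms belong to a geometric progression with ratio $\sqrt2$, so their sum is at most $\sqrt2\,\ell_k/(1-2^{-1/2})\le5\ell_k$. $\square$

**Theorem 3.** *On every connected undirected graph and for every $T$, OAD-S with the weights given below achieves*
$$R(T)\le3LD\sqrt{nT}+125\,\Gamma .$$

*Proof.* For $T\ge n\rho_1$, use Theorem 2 and $\Delta+1\le3\rho_1$. Now let $T<n\rho_1$.

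If $J=0$, then $I=[K]$ and $\Gamma\ge LDT\sqrt K$. By Lemma 1 the anchor has lag $6KT/n$. Corollary 1(ii) gives $R(T)\le(\sqrt6+1)LDT\sqrt K\le4\Gamma$.

If $J\ge1$, then $G<\infty$. Take $\mu_j=L\sqrt T/(D\sqrt{k_j})$ for nonempty shells, and
$$\lambda_j=G\sqrt{k_j/P_j}\quad(j\ge1),\qquad \lambda_0=G+\sum_{j\ge1}\lambda_j .$$
For $j\ge1$ we have $k_j\le K$, so $\lambda_j\le2^{-j/2}G$. Thus $\lambda_0\le3.5G$ and $\Lambda\le6G$. We bound the terms of Theorem 1 in turn.

*Step sizes.* The first sum is at most $LD\sqrt T(\sqrt n+J\sqrt K)$. Since $S_J$ is nonempty, $2^JK\le2n$. Hence $J\sqrt K\le J2^{-J/2}\sqrt{2n}\le2\sqrt n$, and the first sum is at most $3LD\sqrt{nT}$.

*Lags.* A nonempty shell with $l\ge1$ has $k_l\le n$ and $P_l\le2n$. Therefore $\sum_{l\ge1}k_lP_l\le\sqrt2\,n\Sigma$, and Lemma 1 gives
$$\sum_{i\notin I}\tau_i^j\le3T\big(P_j+2K+\sqrt2\,\Sigma\big).$$
Also $\sum_{j\ge1}\lambda_jP_j=G\Sigma$. The lag term is thus at most
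$$\tfrac32D^2T\big[7GK+G\Sigma+6G(2K+\sqrt2\,\Sigma)\big]\le GD^2T(29K+15\Sigma).$$

*Disagreement.* For $j\ge1$, the triangle inequality and Young's inequality give
$$2GD\sqrt{k_j}\,\|\mathbf y^j-\mathbf y^0\|\le\tfrac{\lambda_j}2\|\mathbf x-\mathbf y^j\|^2+\tfrac{\lambda_j}2\|\mathbf x-\mathbf y^0\|^2+4GD^2\sqrt{k_jP_j}.$$
By the choice of $\lambda_0$, it follows that $e(t)\le4GD^2\Sigma$.

Altogether,
$$R(T)\le3LD\sqrt{nT}+LDT\sqrt{|I|}+GD^2T(29K+19\Sigma),$$
and Lemma 2 finishes the proof. $\square$

## V. OAD-F and its regret bound

### A. OAD-F

We now work in (G2), with $I=\emptyset$ and $J=0$. Divide time into blocks of $b\ge nB$ rounds. The anchor is $0$ in blocks 1 and 2. In block $m\ge3$, its $i$th coordinate is the average of $z_i$ over block $m-2$. During block $m-1$, every agent repeatedly broadcasts those coordinates of this anchor that it knows.

### B. Full regret analysis

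**Lemma 3.** *All agents know the anchor in time, and each of its coordinates has lag $2b+1$.*

*Proof.* A block contains at least $n-1$ of the windows of $B$ rounds in (G2). Until all agents know a given number, strong connectivity makes at least one more agent learn it in each window.

By Jensen's inequality, the sum of $(y_i^0(t)-u)^2$ over block $m\ge3$ is at most the sum of $(z_i(t)-u)^2$ over block $m-2$. The first two blocks and the initial value $z_i(1)=0$ contribute at most $(2b+1)D^2$. This gives (4). $\square$

Take $b=nB$, and use the zero anchor instead if $T<2nB+1$. Corollary 1 gives the following.

**Theorem 4.** *Let $\tau=\min\{2nB+1,T\}$. On every sequence in (G2), the better of the two tunings of OAD-F achieves*
$$R(T)\le\min\Big\{LD\sqrt{nT}+\tfrac12GD^2n\tau,\ \ LD\sqrt{n\tau T}\Big\}.$$

A network-free leading term does not require knowledge of the network, the smoothness or the horizon.

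**Corollary 2.** *There is a policy depending only on $n,L,D$ such that, for all finite $B$ and $G$,*
$$\limsup_{T\to\infty}R(T)/\sqrt T\le3.5\,LD\sqrt n .$$

*Proof.* Restart OAD-F in phases of lengths $T_m=2^m$. In phase $m$ use $b=\lceil T_m^{1/8}\rceil$, $\lambda_0=T_m^{1/8}L/D$ and $\mu_0=L\sqrt{T_m}/(D\sqrt n)$. An agent replaces any anchor coordinate that it has not received by $0$.

In all but finitely many phases, $b\ge nB$ and $\lambda_0\ge G$. Theorem 1 then bounds the regret of any initial part of the phase by $LD\sqrt{nT_m}+O(LDnT_m^{1/4})$. Finally, $\sum_{T_m\le T}\sqrt{T_m}\le3.5\sqrt T$. $\square$

## VI. Lower bounds and the minimax regret

We use only the following property of the network.

**Assumption 1.** There are integers $\rho_1\ge\dots\ge\rho_n\ge1$ such that each agent $b$ has at least $n/2$ *far* agents $a\ne b$. Far means that the signal of $a$ in round $t$ cannot affect the query of $b$ before round $t+\rho_b$.

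In (G1) this holds by (1). We define $p_k,\ell_k,K,\Gamma$ from these integers as before.

Rescaling $X$ replaces $(L,G,D)$ by $(LD,GD^2,1)$, so we take $D=1$ in the lemmas below. We also take $G<\infty$, since the case $G=\infty$ follows by letting $G$ grow.

In both constructions, the environment draws a comparator $\boldsymbol\theta$ and all signals before play begins. It then selects $f_t$ so that these signals are the true partial derivatives at the current queries. The actions and queries are therefore functions of the policy's random bits and the prescribed signals.

### A. Long horizons

Let $\psi\ge0$ be the convex function with $\psi(0)=0$ and $\psi'(s)=\frac15\min\{G\max(s,0),L\}$. Its tangent lines give
$$\psi(s)\ge cs-\frac{5c^2}{2G}\qquad(0\le c\le L/5). \tag{5}$$
The next lemma gives an invisible penalty for a mismatch between one agent's action and another agent's query.

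**Lemma 4.** *For any $\mathbf x,\mathbf q',\mathbf q\in[-1,1]^2$, there are a corner $\boldsymbol\sigma\in\{\pm1\}^2$ and a convex function $h$ with $G$-Lipschitz gradient and $\|\nabla h\|\le L/2$ such that*
$$\partial_1h(\mathbf q')=\partial_2h(\mathbf q)=0,\qquad h(\mathbf x)-h(\boldsymbol\sigma)\ge\psi(|x_1-q_1|/4).$$

*Proof.* Put $\mathbf v=\mathbf x-\mathbf q$. If $|v_2|\ge|v_1|/4$, let $s=\operatorname{sgn}v_2$, $h(\mathbf z)=\psi(s(z_2-q_2))$ and $\boldsymbol\sigma=(1,-s)$. Then $h(\boldsymbol\sigma)=0$ and $h(\mathbf x)=\psi(|v_2|)$, and the conditions on the derivatives hold.

Otherwise, let $s_1=\operatorname{sgn}v_1$, $s_2=\operatorname{sgn}q_2$, $\mathbf w=(s_1,2s_2)$ and $\boldsymbol\sigma=(s_1,-s_2)$. Define
$$h(\mathbf z)=\psi(\langle\mathbf w,\mathbf z-\mathbf q\rangle)+\psi'(\langle\mathbf w,\mathbf q'-\mathbf q\rangle)\,(1-s_1z_1).$$
Both required partial derivatives vanish. The gradient is $G$-Lipschitz because $\|\mathbf w\|^2=5$. Also $|\partial_1h|\le L/5$ and $|\partial_2h|\le2L/5$, so $\|\nabla h\|\le L/2$.

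We have $\langle\mathbf w,\boldsymbol\sigma-\mathbf q\rangle=-1-s_1q_1-2|q_2|\le0$, so $h(\boldsymbol\sigma)=0$. Finally, $\langle\mathbf w,\mathbf v\rangle\ge|v_1|-2|v_2|\ge|v_1|/2$, so $h(\mathbf x)\ge\psi(|v_1|/2)$. $\square$

**Lemma 5.** *Under Assumption 1, let $\rho$ be an integer with $1\le\rho\le\min\{\rho_1,T/n\}$. Against every policy, some environment forces*
$$\mathbb ER(T)\gtrsim\min\{Gn\rho,\ L\sqrt{n\rho T}\}.$$

*Proof.* Let $b=1$, and choose $m=\lceil n/2\rceil$ agents far from $b$. Give each of them, in turn, an epoch of $N=\lfloor T/(m\rho)\rfloor\ge1$ blocks of $\rho$ rounds. The epochs cover at least $T/2$ rounds. In the remaining rounds set $f_t=0$. Put
$$M=\lceil\sqrt{2N}\rceil,\qquad \delta=\frac1{2M},\qquad \eta=\min\Big\{\frac L{160},\frac{G\delta}{1280}\Big\}.$$
Then $\delta\ge1/(5\sqrt N)\ge\sqrt{n\rho/(50T)}$.

*The environment.* Independently for each chosen agent $a$, draw a symmetric random walk $W_0=0,W_1,\dots,W_N$ with steps $\pm\delta$, absorbed at $\pm1/2$. Given the walk, draw $\theta_a\in\{\pm1\}$ with mean $W_N$. Let $\epsilon_r=(W_r-W_{r-1})/\delta$. By Chebyshev's inequality,
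$$\mathbb E\epsilon_r^2\ge1-\mathbb P(|W_N|=1/2)\ge1-4N\delta^2\ge1/2 .$$
Let $\theta_b$ be an independent uniform sign, and set the other coordinates of $\boldsymbol\theta$ to $0$.

In a round $t$ of block $r$ of the epoch of $a$, apply Lemma 4 to the $(a,b)$ coordinates of $\mathbf x(t)$, $\mathbf q^a(t)$ and $\mathbf q^b(t)$. With the resulting $\boldsymbol\sigma$ and $h$, select
$$f_t(\mathbf x)=-\eta\epsilon_rx_a+\mathbf 1\{(\theta_a,\theta_b)=\boldsymbol\sigma\}\,h(x_a,x_b).$$
This function is in $\mathcal F$. The signal of $a$ is $-\eta\epsilon_r$, and all other signals are $0$.

*The regret.* Let $\mathcal H_r$ be generated by the policy's random bits, the walks of earlier epochs, and $W_0,\dots,W_r$. All actions and queries in the block are $\mathcal H_r$-measurable. Since $a$ is far from $b$, the query $\mathbf q^b(t)$ is $\mathcal H_{r-1}$-measurable.

Given $\mathcal H_r$, the sign $\theta_a$ has mean $W_r\in[-1/2,1/2]$, and $\theta_b$ is uniform and independent of it. Each corner therefore has conditional probability at least $1/8$. Writing $v=x_a(t)-q_a^b(t)$, we get
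$$\mathbb E[f_t(\mathbf x(t))-f_t(\boldsymbol\theta)]\ge\mathbb E\big[\eta\epsilon_r(W_r-q_a^b(t))-\eta|v|+\tfrac18\psi(|v|/4)\big].$$
Since $\mathbb E[\epsilon_r\mid\mathcal H_{r-1}]=0$, the first term has mean $\eta\delta\,\mathbb E\epsilon_r^2\ge\eta\delta/2$. By (5) with $c=32\eta$, the other two terms sum to at least $-320\eta^2/G\ge-\eta\delta/4$.

Hence $\mathbb ER(T)\ge T\eta\delta/8$, which is the claim. $\square$

### B. Short horizons

Here agents at all distance scales must contribute in the same round. We achieve this by revealing the comparator gradually, one coordinate after another.

**Lemma 6.** *Under Assumption 1, suppose that $T<n\rho_1$ and $p_1\ge8$. Against every policy, some environment forces $\mathbb ER(T)\gtrsim\Gamma$.*

*Proof.* Let $K'=\max\{k:p_k\ge8k\}$. Then $K'\le n/8$ and $K\ge K'\ge\max\{1,\lfloor K/8\rfloor\}\ge K/16$. Since $\ell_k$ is nonincreasing,
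$$\sum_{k\le K}\frac{\ell_k}{\sqrt k}\le\sum_{k\le K'}\frac{\ell_k}{\sqrt k}+2\sqrt K\,\ell_{K'}\le9\sum_{k\le K'}\frac{\ell_k}{\sqrt k}. \tag{6}$$

*Hidden agents.* Put $\kappa=\min\{G,L/\sqrt{K'}\}$. For $b\le K'$, put $\hat p_b=\min\{p_b/8,L^2/\kappa^2\}$. Then $\hat p_b\ge K'$. Considering the two possible values of $\kappa$ shows that $\kappa\sqrt{\hat p_b}\ge\ell_b/\sqrt8$.

For $j\ge0$, let $H_j=\{b\le K':2^j\le\hat p_b<2^{j+1}\}$ and $m_j=|H_j|$. From now on $j$ ranges over the nonempty sets $H_j$. For $b\in H_j$,
$$m_j<2^{j+1}\le p_b/4\le n/4,\qquad \kappa^22^j\le L^2. \tag{7}$$

*Moving windows.* Place the agents $K'+1,\dots,n$ in positions $1,\dots,n-K'$ in uniformly random order. Let $\phi(t)=\lfloor n(T+t)/(4T)\rfloor$. In round $t$, the *depth* of position $s$ is $\phi(t)-s+1$. Let $A_j(t)$ be the set of agents with depth in $[2^j,2^{j+1})$.

By (7), $2^{j+1}\le\phi(t)\le n/2$, so $|A_j(t)|=2^j$. In each round, all the sets $A_j(t)$ and $H_j$ are disjoint.

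*The environment.* Draw $\boldsymbol\theta$ uniformly from $\{\pm1\}^n$, and write $\zeta_i(\mathbf x)=1-\theta_ix_i\in[0,2]$. Fix $t$ and suppress it. Define
$$\xi_j(\mathbf x)=2^{-j/2}\sum_{a\in A_j}\zeta_a(\mathbf x)-\frac1{24\sqrt{m_j}}\sum_{b\in H_j}\zeta_b(\mathbf x).$$
By (7), the subtracted term is at most $2^{j/2}/8$. Thus $-2^{j/2}/8\le\xi_j\le2\cdot2^{j/2}$. The environment selects $f_t=\frac\kappa9\sum_jF_j$, where
$$F_j(\mathbf x)=\frac12\xi_j(\mathbf x)^2+\sum_{a\in A_j}\big(2-2^{-j/2}\xi_j(\mathbf q^a)\big)\zeta_a(\mathbf x)+\sum_{b\in H_j}\frac{\xi_j(\mathbf q^b)}{24\sqrt{m_j}}\,\zeta_b(\mathbf x).$$
For $a\in A_j$ and $b\in H_j$,
$$\partial_aF_j(\mathbf x)=-\theta_a\big[2+2^{-j/2}(\xi_j(\mathbf x)-\xi_j(\mathbf q^a))\big],\qquad \partial_bF_j(\mathbf x)=\theta_b\,\frac{\xi_j(\mathbf x)-\xi_j(\mathbf q^b)}{24\sqrt{m_j}} .$$
So an agent $a$ in a window receives the signal $-2\kappa\theta_a/9$, and every other agent receives $0$.

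These formulas also give $\|\nabla F_j\|^2\le26\cdot2^j$. Each $F_j$ is a convex quadratic with Hessian norm at most $2$, and different $F_j$ involve disjoint coordinates. Hence $\nabla f_t$ is $(2\kappa/9)$-Lipschitz, and (7) gives $\|\nabla f_t\|^2\le\frac{52}{81}L^2$. Thus $f_t\in\mathcal F$. Note that $f_t(\boldsymbol\theta)=0$.

*What a hidden agent knows.* Let $b\in H_j$ and $a\in A_j(t)$. If $a$ received a nonzero signal in round $t'\le t$, its depth was then at least $1$. Therefore $\phi(t)-\phi(t')\le2^{j+1}-2$, and
$$\frac{n(t-t')}{4T}<2^{j+1}\le\frac{p_b}4\le\frac{n\rho_b}{4T}.$$
So $t-t'<\rho_b$. The sign $\theta_a$ enters only the signals of $a$. Consequently, if $a$ is far from $b$, then given the ordering, $\mathbf q^b(t)$ is independent of $\theta_a$ and $\zeta_a(\mathbf q^b(t))$ has mean $1$.

Each position holds an agent far from $b$ with probability at least $(n/2-K')/n\ge1/4$. Since $\zeta_a\ge0$, the variable
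$$Z_b=2^{-j/2}\sum_{a\in A_j}\zeta_a(\mathbf q^b)-2^{j/2}/8$$
satisfies $\mathbb EZ_b\ge2^{j/2}/8$. Moreover, $Z_b\le\xi_j(\mathbf q^b)$.

*The regret.* The first two terms of $F_j$ are nonnegative, so
$$F_j(\mathbf x(t))\ge\frac1{24\sqrt{m_j}}\sum_{b\in H_j}Z_b\,\zeta_b(\mathbf x(t)).$$
No signal depends on $\theta_b$, so $\theta_b$ is independent of $(Z_b,x_b(t))$. Hence $\mathbb E[Z_b\zeta_b(\mathbf x(t))]=\mathbb EZ_b$, and
$$\mathbb ER(T)\ge\frac{\kappa T}{1728}\sum_j\sqrt{2^jm_j}.$$
For $b\in H_j$ we have $\ell_b\le4\kappa2^{j/2}$, and $\sum_{b\in H_j}b^{-1/2}\le2\sqrt{m_j}$. Therefore $\sum_{b\in H_j}\ell_b/\sqrt b\le8\kappa\sqrt{2^jm_j}$. Summing over $j$ and using (6) proves the claim. $\square$

### C. The minimax regret

**Lemma 7.** *Under Assumption 1, against every policy some environment forces $\mathbb ER(T)\gtrsim L\sqrt{nT}+\Gamma$.*

*Proof.* It suffices to force each term separately. For the first, use the classical losses $f_t(\mathbf x)=Ln^{-1/2}\epsilon_t\sum_ix_i$ with independent uniform signs $\epsilon_t$. They give $\mathbb ER(T)=L\sqrt n\,\mathbb E|\sum_t\epsilon_t|\gtrsim L\sqrt{nT}$, by Khintchine's inequality.

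If $T\ge n\rho_1$, Lemma 5 with $\rho=\rho_1$ forces $\Gamma$. If $T<n\rho_1$ and $p_1\ge8$, Lemma 6 does.

In the remaining case, $K\le7$ and $\Gamma\le15\,T\min\{L,G\}$. If $T\le n$, this is at most $15L\sqrt{nT}$. If $T>n$, apply Lemma 5 with $\rho=\lfloor T/n\rfloor\le\rho_1$, for which $n\rho\ge T/2$. $\square$

**Theorem 5.** *On every connected undirected graph with $n\ge2$ agents, for all $T\ge1$, $L,D>0$ and $G\in(0,\infty]$,*
$$R^*(T)\asymp LD\sqrt{nT}+\Gamma .$$
*In particular, for $T\ge n\Delta$,*
$$R^*(T)\asymp LD\sqrt{nT}+\min\{GD^2n\Delta,\ LD\sqrt{n\Delta T}\}.$$

*Proof.* Combine Theorem 3 with Lemma 7, and recall that $\rho_1\le\Delta\le2\rho_1$. $\square$

**Remark.** Consider a clique with a pendant path of about $\sqrt n$ vertices, and take $G=\infty$. The average distance in this graph is bounded. Nevertheless, for $T\ge n\Delta$ the minimax regret exceeds the centralized rate by a factor of order $n^{1/4}$. For $T\le\sqrt n$, leaving the path idle in Corollary 1(ii) attains the centralized rate. So neither the average distance nor the diameter describes all horizons.

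**Theorem 6.** *Let $n\ge4$ and $\tau=\min\{nB,T\}$. For all $B,T\ge1$, $L,D>0$ and $G\in(0,\infty]$,*
$$R_B^*(T)\asymp LD\sqrt{nT}+\min\{GD^2n\tau,\ LD\sqrt{n\tau T}\}.$$

*Proof.* Theorem 4 gives the upper bound. For the lower bound, take a directed cycle whose links are present only in rounds divisible by $B$. Crossing $m$ links takes more than $(m-1)B$ rounds. Each agent is at least $\lfloor n/2\rfloor$ links downstream of at least $n/2$ agents. Thus Assumption 1 holds with every $\rho_k$ equal to $\rho=(\lfloor n/2\rfloor-1)B\ge nB/5$.

If $T\ge n\rho$, Lemma 7 gives the result directly. Otherwise all $p_k$ equal $p=n\min\{\rho,T\}/T\ge n\tau/(5T)$, and $K=\lfloor p\rfloor\ge p/2$. Then
$$\Gamma\ge DT\sqrt{p/2}\,\min\{L,GD\sqrt p\}\gtrsim\min\{LD\sqrt{n\tau T},\ GD^2n\tau\},$$
and Lemma 7 applies again. $\square$

## VII. Conclusion

We have determined the minimax regret for the problem of [1], up to absolute constants, on each static undirected graph and in the worst case over $B$-strongly connected digraph sequences. For smooth losses, the leading term is the centralized one. Without smoothness, at long horizons, a single remote agent raises the regret of the whole team by a factor of order $\sqrt\Delta$.

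The lower bounds use the adaptive environment allowed in [1]. For a deterministic policy they yield a fixed sequence of losses, but we do not know whether randomized policies can do better against an oblivious environment. We also have not determined the optimal regret for smooth losses under the extra constraint $q_i^i(t)=x_i(t)$. Under that constraint, our lower bounds and the bound $LD\sqrt{n(\Delta+1)T}$ still hold.
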